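# Exact Initial-Slip Exponents for the Short-time Behaviour of the Dynamic XY Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The critical initial increase of the magnetization in the two-dimensional XY model is known from simulations and from linearized theory. We prove it for the nonlinear Langevin dynamics at low temperature. The initial states are disordered by spin waves, with correlations $|x|^{-\eta_0}$ and $0<\eta_0<4$. For convex (vortex-free) bond potentials, $\theta=(\eta_0-\eta)/4$ if the initial magnetization is left over from a finite preparation time. If it is induced by a weak field and $\eta_0>2$, then $\theta=1-(\eta_0+\eta)/4$. Here $\eta$ is the equilibrium exponent at the final temperature $T$. For the cosine potential, with vortices allowed, the corresponding power laws hold up to times $e^{c/T}$. The exponents do not depend on the microscopic details of these states. They do depend on how the magnetization is produced, even when the initial susceptibility is finite. The exponent for independent initial spins is not determined.

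## 1 Introduction

A magnet quenched to a critical point remembers a small initial magnetization $m_0$ for a long time. Janssen, Schaub and Schmittmann [1] and Huse [2] found that after a microscopic time

$$M(t)\sim m_0\,t^{\theta},\qquad \theta=(x_0-\beta/\nu)/z, \tag{1}$$

where $x_0$ is the scaling dimension of $m_0$. At $t\sim m_0^{-z/x_0}$ this crosses over to the decay $t^{-\beta/\nu z}$.

Okano, Schülke, Yamagishi and Zheng [3] observed (1) in the two-dimensional XY model, following work on the clock model [4]. They measured $\theta=0.250(1)$ at $T=0.90$ and values up to $0.287(3)$ at lower temperatures. Three ways of producing $m_0$ and two algorithms gave compatible exponents. This led them to regard the way $m_0$ is produced as a microscopic detail. Later simulations gave $\theta=0.250(2)$ at $T=0.89$ [5], and free vortices were found to cause logarithmic corrections to the growth of the correlation length [6].

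The closest analytical work is that of Rutenberg and Bray [7]; see also [8]. They solved the linear spin-wave equation for quenches between two temperatures in the critical phase, where $\eta_0\le1/4$. Both of our exponents can be read off formally from their Gaussian correlation functions, and we claim no priority for the linear calculation. For initial states with summable spin correlations, the usual criterion [9] predicts a single short-range exponent. We know of no proof of (1) for a nonlinear XY dynamics.

In this paper we give such a proof, with exact exponents and their temperature dependence. It covers initial states with finite susceptibility, far above the range treated in [7]. Among these states $\theta$ varies continuously, so summability of the spin correlations does not fix it. Moreover, one ensemble gives two different exponents for two ways of producing $m_0$.

Our initial states are not the independent spins of [3], which contain many vortices. We do not derive the value $0.25$. For independent spins we only add an elementary exact statement on universality.

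Section 2 defines the model and the initial states. Section 3 states and proves the results, and section 4 contains the conclusions.

## 2 The XY model

The spins $\vec S_x=(\cos\phi_x,\sin\phi_x)$ live on $\mathbb Z^2$, with weight $e^{-H/T}$ and

$$H=\sum_{\langle xy\rangle}V(\phi_x-\phi_y). \tag{2}$$

The Langevin dynamics is

$$d\phi_x=\sum_{y\sim x}V'(\phi_y-\phi_x)\,dt+\sqrt{2T}\,dB_x , \tag{3}$$

with independent Brownian motions $B_x$. The magnetization is $M(t)=E\cos\phi_0(t)$.

The *cosine model* has $V(u)=1-\cos u$. In a *vortex-free model* the angles are real numbers and $V$ is even and $C^3$, with $V'''$ bounded and $0<c_-\le V''\le c_+$. We may assume $c_-\le1\le c_+$. One example is a potential $V_1$ that equals $1-\cos u$ for $|u|\le1$ and has $\frac12\le V_1''\le1$ everywhere.

We use two equilibrium facts about vortex-free models at zero tilt. First, consider a random walk with jump rates $V''(\nabla\phi)$ given by the stationary dynamics. Averaged over $\phi$, it converges under diffusive scaling to a Brownian motion with generator $\bar a\Delta$, where $\bar a=\bar a(T)\in[c_-,c_+]$ [10]. Second, the same stiffness $\bar a$ governs the statics [11]:

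$$\mathrm{Var}(\phi_x-\phi_0)=(2\eta+o(1))\ln|x|,\qquad \eta=\frac{T}{2\pi\bar a(T)} . \tag{4}$$

**Independent spins.** Take the cosine model on a finite lattice, with any algorithm that commutes with global rotations. Let the initial spins be independent, with a law $\mu$ that has mean $(m_0,0)$ and lies within $O(m_0)$ of the uniform law in total variation.

Let $F_y(\phi)$ be the mean complex magnetization at time $t$ when $\phi_y(0)=\phi$ and the other spins start uniform. Rotation symmetry gives $F_y(\phi)=e^{i\phi}F_y(0)$. Expanding the product measure around the uniform one, the complex magnetization is

$$\sum_y\int F_y\,d\mu+O(m_0^2)=m_0\sum_yF_y(0)+O(m_0^2).$$

The coefficient of $m_0$ does not depend on $\mu$. Hence the preparations $H_{01}$ and $H_{02}$ of [3] give exactly the same curve $M(t)/m_0$ as $m_0\to0$. This is the symmetry argument of [12]. It does not cover the four-state preparation $H_{03}$.

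**Spin-wave disordered states.** Let $p_u=e^{u\Delta}\delta_0$ be the lattice heat kernel. Fix $\eta_0>0$ and $1\le t_1\le t_0$, and put

$$\phi_x(0)=\psi_x+\zeta_x,\qquad \psi_x=\int_{-t_0}^0\sqrt{2T(s)}\sum_yp_{-s}(x-y)\,dB_y(s). \tag{5}$$

Here $T(s)=2\pi\eta_0$ for $-t_0<s<1-t_1$, and $T(s)=0$ at other negative times. For $s>0$ we set $T(s)=T$. Thus $\psi$ is obtained by heating the ordered state with the harmonic dynamics, and $\sqrt{t_1}$ is a smoothing length.

The $\zeta_x$ are independent and identically distributed. Each is an odd Lipschitz function of a standard normal variable, with $\rho=E\cos\zeta_x>0$. The choice $\zeta=0$ is allowed. The length $\sqrt{t_1}$ and the law of $\zeta$ are the microscopic details of the state.

We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and scalar product of $\ell^2$. For $u\ge1$ one has $p_u(0)=1/(4\pi u)+O(u^{-2})$ and $0\le p_u(0)-p_u(x)\le C|x|^2/u^2$. Together with the Gaussian tail of $p_u$, this gives for $1\le u_1\le u_2$

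$$\begin{aligned}4\pi\eta_0\int_{u_1}^{u_2}\|p_u\|^2du&=\frac{\eta_0}2\ln\frac{u_2}{u_1}+O(1),\\ 4\pi\eta_0\int_{u_1}^{\infty}\|p_u-p_u(\cdot-y)\|^2du&=\eta_0\ln\Big(1+\frac{|y|^2}{u_1}\Big)+O(1).\end{aligned} \tag{6}$$

The symbol $\asymp$ means that the ratio of the two sides lies between two positive constants. These constants, like $C$, depend only on $V$, $\eta_0$ and the law of $\zeta$.

For $t_0\to\infty$ the angle differences converge. With a uniformly random global angle we obtain a rotation-invariant ensemble with

$$E\,\vec S_0\cdot\vec S_y\asymp(1+|y|^2/t_1)^{-\eta_0/2}.$$

Its susceptibility is finite when $\eta_0>2$. We give it a small magnetization in two ways.

*Preparation I.* Keep $t_0$ large but finite. By (6), $m_0\asymp(t_0/t_1)^{-\eta_0/4}$.

*Preparation II.* Take $t_0=\infty$ and $\eta_0>2$. As in $H_{01}$ of [3], multiply the initial weight by $\exp(2h\sum_{|y|\le L}\cos\phi_y)$. Then $dM(t)/dh$ at $h=0$ equals

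$$\chi_L(t)=\sum_{|y|\le L}A(y,t),\qquad A(y,t)=E\cos[\phi_0(t)-\phi_y(0)]. \tag{7}$$

For $h\to0$ and then $L\to\infty$, the ratio $M(t)/m_0$ tends to $\chi(t)/\chi(0)$, where $\chi=\chi_\infty$. By (6), $\chi(0)\asymp t_1$.

## 3 Analytical calculations

**Theorem.** *Let $0<\eta_0<4$.*

*(a) For every vortex-free model there are $T_*>0$ and $t_*$ such that, for $0\le T\le T_*$ and $t\ge\max(t_*,t_1^2)$,*

$$M(t)\asymp e^{-\sigma/2}\,(1+t_0/t)^{-\eta_0/4}\qquad\text{(preparation I)}, \tag{8}$$

$$\chi(t)/\chi(0)\asymp e^{-\sigma/2}\,(t/t_1)^{1-\eta_0/4}\qquad\text{(preparation II, }\eta_0>2). \tag{9}$$

*Here $0\le\sigma\le CT\ln t$. At fixed $T$, $\sigma=(\eta/2+o(1))\ln t$ as $t\to\infty$, uniformly in $t_0$ and $t_1$.*

*(b) For the cosine model there are $n,c>0$ such that the following holds for small $T>0$, $\zeta=0$ and $t_1=T^{-n}$:*

$$M(t)\asymp m_0\,(t/t_1)^{\eta_0/4}\qquad(\text{I},\ t_1^2\le t\le t_0\le e^{c/T}),$$

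$$\chi_L(t)/\chi_L(0)\asymp(t/t_1)^{1-\eta_0/4}\qquad(\text{II},\ \eta_0>2,\ t_1^2\le t\le L\le e^{c/T}).$$

The exponents that follow from (a) are listed in Table 1. Equation (8) also contains the crossover at $t\sim t_0\sim m_0^{-z/x_0}$ and the final decay $t^{-\eta/4}$.

| Preparation | Range | $\theta$ | $x_0$ |
|---|---|---|---|
| I | $0<\eta_0<4$ | $(\eta_0-\eta)/4$ | $\eta_0/2$ |
| II | $2<\eta_0<4$ | $1-(\eta_0+\eta)/4$ | $2-\eta_0/2$ |

*Table 1: The exponents of the vortex-free model, with $z=2$ and $\beta/\nu=\eta/2$.*

The difficulty is that the expectations in (8) and (9) are small powers of $t$ or $t_0$. An error of fixed size in the angle would swamp them. We first show that the early noise enters $\phi_0(t)$ almost linearly. We then remove the remaining scales while keeping track of the damping that they produce.

Until step (viii) the model is vortex-free and $T\le1$. We keep $t_0$ finite, and all bounds are uniform in it.

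Let $D_{s,y}F$ be the response of a quantity $F$ to an infinitesimal kick of $\phi_y$ by the noise at time $s$. The kernel

$$P(t,x;s,y)=D_{s,y}\phi_x(t)$$

solves the heat equation with bond conductances $a=V''(\nabla\phi)$ at positive times and $a=1$ at negative times. It is nonnegative and sums to one in either site.

For arbitrary time-dependent conductances in $[c_-,c_+]$, the Nash–Aronson and Nash estimates hold [10, 13]. With $\lambda=\max(1,t-s)$ and some $\alpha\in(0,1]$, they read

$$P(t,x;s,y)\le\frac C\lambda\,e^{-|x-y|/C\sqrt\lambda}, \tag{10}$$

$$|P(t,x;s,y)-P(t,x';s,y')|\le\frac C\lambda\Big(\frac{|x-x'|+|y-y'|}{\sqrt\lambda}\Big)^{\alpha}. \tag{11}$$

For a bond $e$, write $\nabla_eP$ for the gradient in the final site. Its $\ell^1$ norm in the initial site is at most 2, so (11) gives

$$\|\nabla_eP(t,\cdot\,;s,\cdot)\|^2\le C\lambda^{-1-\alpha/2}. \tag{12}$$

We also use the Gaussian Poincaré inequality [14],

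$$\mathrm{Var}\,F\le E\int2T(s)\|D_sF\|^2ds+C\,E\|\partial_\zeta F\|^2, \tag{13}$$

and its version with some of the random variables held fixed. For a deterministic kernel $k$ we write

$$I(k)=\int\sqrt{2T(s)}\sum_yk(s,y)\,dB_y(s).$$

This is Gaussian, with variance $\int2T(s)\|k(s)\|^2ds$.

Using $P$ together with concentration inequalities is standard for gradient models [10, 15, 16]. Using a second derivative to detect Gaussian behaviour follows the idea of [17].

**(i) The response kernel is almost deterministic.** With $\gamma=\alpha^2/16$ we claim that, for $\lambda=t-s\ge1$,

$$\sum_y\mathrm{Var}\,P(t,0;s,y)\le C\lambda^{-1-\gamma}. \tag{14}$$

Let $q$ be the uniform probability on the ball of radius $\ell=\lambda^{1/2-\alpha/16}$, and put

$$G=\sum_{x,x'}q(x)P(t,x;s,x')q(x'-y).$$

By (11), $|G-P(t,0;s,y)|\le C\lambda^{-1-\gamma}$.

Let $f$ be the forward solution of the heat equation from $q(\cdot-y)$ at time $s$. Let $b$ be the backward solution from $q$ at time $t$. The energy identity gives

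$$\int_s^t(\|\nabla f\|^2+\|\nabla b\|^2)\,dr\le C\|q\|^2\le C\ell^{-2}. \tag{15}$$

By (11), $|\nabla f|\le C\lambda^{-1-\alpha/2}$ on the later half of $(s,t)$. The same bound holds for $|\nabla b|$ on the earlier half.

If $G^*$ and $f^*$ belong to other conductances $a^*$, differentiating $\langle b,f^*\rangle$ in time gives

$$G-G^*=-\int_s^tdr\sum_e(a-a^*)\,\nabla f^*\,\nabla b . \tag{16}$$

A change $\delta\phi$ changes $a$ by $V'''(\nabla\phi)\nabla\delta\phi$. Therefore $D_{r,x}G=-Z(r,x)$ and $\partial_\zeta G=-Z(0,\cdot)$, where

$$Z(r,x)=\int_r^tdr'\sum_ej(r',e)\,\nabla_eP(r',\cdot\,;r,x).$$

Here $j=V'''(\nabla\phi)\nabla f\,\nabla b$ for $\max(s,0)<r'<t$, and $j=0$ otherwise. The bounds on $f$ and $b$ imply

$$\int\|j\|_1\,dr'\le C\ell^{-2},\qquad\int\|j\|^2dr'\le C\lambda^{-2-\alpha}\ell^{-2}.$$

The function $Z$ solves the backward heat equation with the divergence of $j$ as source. Hence

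$$-\partial_r\|Z\|^2=-2\langle\nabla Z,a\nabla Z\rangle+2\langle\nabla Z,j\rangle\le\|j\|^2/(2c_-),$$

and $\|Z(r)\|^2\le C\lambda^{-2-\alpha}\ell^{-2}$ for every $r$. For $r<s-\lambda$, (12) also gives $\|Z(r)\|^2\le C\ell^{-4}(s-r)^{-1-\alpha/2}$.

We insert the first bound in (13) for $r>s-\lambda$ and for the $\zeta$ term, and the second for $r<s-\lambda$. The result is

$$\mathrm{Var}\,G\le C\lambda^{-1-\alpha}\ell^{-2}+C\lambda^{-\alpha/2}\ell^{-4}\le C\lambda^{-2-\alpha/4}.$$

Thus $\mathrm{Var}\,P(t,0;s,y)\le C\lambda^{-2-2\gamma}$. The variance is also bounded by the square of (10). Taking the geometric mean of the two bounds and summing over $y$ proves (14).

**(ii) Early and late noise.** Put $\bar P(s,y)=EP(t,0;s,y)$. For $1\le\tau\le t$ define

$$W_\tau=I(\bar P\,1_{s<t-\tau}),\qquad Y_\tau=E[\phi_0(t)\mid\text{noise in }(t-\tau,t)].$$

These two variables are independent, and $W_\tau$ is Gaussian.

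Apply (13) to $\phi_0(t)-W_\tau$ with the noise in $(t-\tau,t)$ held fixed. The derivative with respect to the earlier noise is $P-\bar P$. The $\zeta$ term is at most $C/t$ by (10). So (14) yields

$$E\,|\phi_0(t)-W_\tau-Y_\tau|^2\le C\tau^{-\gamma}. \tag{17}$$

**(iii) The thermal factor.** Define

$$\sigma(\tau)=2T\int_{t-\tau}^t\|\bar P(s)\|^2ds,\qquad\sigma=\sigma(t),\qquad N(\tau)=e^{\sigma(\tau)/2}Ee^{iY_\tau}.$$

By the symmetry $\phi\to-\phi$, $EY_\tau=0$ and $N$ is real. By (10) and (13), both $\sigma(\tau)$ and $EY_\tau^2$ are at most $C_1T\ln(e\tau)$.

Let $\tau\le\tau'\le\min(\tau^2,t)$. Conditioning (17) on the noise in $(t-\tau',t)$ shows that $Y_{\tau'}$ equals $Y_\tau+(W_\tau-W_{\tau'})$ up to $O(\tau^{-\gamma/2})$ in $L^2$. The bracket is Gaussian with variance $\sigma(\tau')-\sigma(\tau)$, and it is independent of $Y_\tau$. If $C_1T\le\gamma/4$, it follows that

$$|N(\tau')-N(\tau)|\le C\tau^{-\gamma/2}e^{\sigma(\tau')/2}\le C\tau^{-\gamma/4}.$$

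Choose $\tau_*$ so large that these bounds sum to less than $1/4$ along $\tau_*,\tau_*^2,\tau_*^4,\dots$. Then choose $T_*$ so small that $|N(\tau_*)-1|\le1/4$. This gives $\frac12\le N(t)\le\frac32$ for all $t\ge\tau_*$.

Now use (17) with $\tau=t$. For every kernel $k$ supported at negative times,

$$Ee^{i[\phi_0(t)-I(k)]}=N(t)\,e^{-\sigma/2}\,e^{-\frac12\mathrm{Var}[W_t-I(k)]}+O(t^{-\gamma/2}). \tag{18}$$

We fix $\epsilon=\gamma/8$ and require in addition $C_1T_*\le\epsilon(1-\eta_0/4)$. Then

$$t^{-\epsilon}=o\big(e^{-\sigma/2}\,t^{-\epsilon\eta_0/4}\big)\qquad(t\to\infty), \tag{19}$$

uniformly in $T\le T_*$.

**(iv) Removing a range of scales.** Let $F$ be bounded and differentiable, and let $k$ be supported in a time interval $J$. Put $v=\mathrm{Var}\,I(k)$. Let $v(s)$ be the part of $v$ that comes from times after $s$. Then

$$\big|E[e^{iI(k)}F]-e^{-v/2}EF\big|\le\int_J2T(s)\,e^{-v(s)/2}\,E\,|\langle k(s),D_sF\rangle|\,ds. \tag{20}$$

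To see this, reveal first all randomness outside $J$, and then the noise in $J$ in order of time. Let $F_s$ be the conditional expectation of $F$ at stage $s$. By the Clark–Ocone formula [14], its stochastic integrand is the conditional expectation of $\sqrt{2T(s)}\,D_sF$.

The process $\mathcal E_s=\exp[iI(k1_{\cdot<s})+(v-v(s))/2]$ is also a martingale. Itô's formula for $\mathcal E_sF_s$ gives

$$e^{v/2}E[e^{iI(k)}F]-EF=i\int_J2T(s)\,E[\mathcal E_s\langle k(s),D_sF\rangle]\,ds .$$

Since $|\mathcal E_s|=e^{(v-v(s))/2}$, this proves (20). Revealing the noise in the opposite order proves (20) with $v(s)$ taken from the times *before* $s$.

At negative times $s=-u$ we have $P(t,0;-u,\cdot)=Q*p_u$, where $Q=P(t,0;0,\cdot)$. By (10), $Q\le C/t$ and $\sum_xQ(x)|x|^2\le Ct$. The bound on $p_{2u}(0)-p_{2u}(x)$ therefore gives

$$\|Q*p_u\|^2\le\frac Ct,\qquad |\langle p_u,Q*p_u-p_u\rangle|+\|Q*p_u-p_u\|^2\le\frac{Ct}{u^2}\quad(u\ge t). \tag{21}$$

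The same bounds hold for $\bar Q=EQ$.

**(v) Preparation I.** Let $\Lambda=t^{1+\epsilon}$. Take $k=p_u$ for $\Lambda<u<t_0$, and $k=0$ otherwise. Put $F=e^{i[\phi_0(t)-I(k)]}$, so that $M(t)=E[e^{iI(k)}F]$. On the support of $k$,

$$D_sF=iF\,(Q*p_u-p_u).$$

We use (20) with $v(s)$ taken from earlier times. By (6) and (21), and because $\eta_0<4$, its right-hand side is at most

$$C\int_\Lambda^{t_0}\Big(\frac u{t_0}\Big)^{\eta_0/4}\frac t{u^2}\,du\le C\,e^{-v/2}\,t^{-\epsilon}. \tag{22}$$

Hence $M(t)=e^{-v/2}[EF+O(t^{-\epsilon})]$, with $e^{-v/2}\asymp\max(1,t_0/\Lambda)^{-\eta_0/4}$. Again by (6) and (21),

$$\mathrm{Var}[W_t-I(k)]=\frac{\eta_0}2\ln\Big(1+\frac{\min(t_0,\Lambda)}t\Big)+O(1).$$

The main term of (18) is thus at least a constant times $e^{-\sigma/2}t^{-\epsilon\eta_0/4}$. By (19) it dominates both errors for $t\ge t_*$. Multiplying by $e^{-v/2}$ gives (8).

**(vi) Preparation II.** We estimate each $A(y,t)$ for large $t_0$ and then let $t_0\to\infty$, along a subsequence on which $\sigma$ converges.

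Since $\partial\phi_0(t)/\partial\zeta_y=Q(y)$, we may replace the factor $e^{-i\zeta_y}$ in $A(y,t)$ by its mean $\rho$. By (10) the error is at most $Ct^{-1}e^{-|y|/C\sqrt t}$.

For $U\ge t_1$, let $\psi^U_y$ be the part of $\psi_y$ produced by the noise before time $-U$. Put $F_U=e^{i[\phi_0(t)-\psi_y^U]}$. We apply (20) to $F_U$ with $k=-p_u(\cdot-y)$ for $0<u<U$, taking $v(s)$ from later times. By (10),

$$|\langle k,D_sF_U\rangle|=(Q*p_{2u})(y)\le Ct^{-1}e^{-|y|/C\sqrt{t+U}} .$$

Moreover $e^{-v(s)/2}\asymp\max(1,u/t_1)^{-\eta_0/4}$. Since $\eta_0<4$, the integral over $u$ is dominated by its upper end. We obtain

$$A(y,t)=K_U\Big[EF_U+O\Big(\frac Ut\,e^{-|y|/C\sqrt{t+U}}\Big)\Big],\qquad K_U\asymp\Big(\frac U{t_1}\Big)^{-\eta_0/4}, \tag{23}$$

where $K_U=\rho\,e^{-v/2}$ does not depend on $y$. The error from $\zeta_y$ is included in (23).

*Near sites*, $|y|\le t^{1/2+\epsilon}$. Take $U=t^{1-\epsilon}$, which exceeds $t_1$. Then

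$$\mathrm{Var}[W_t-\psi_y^U]=\frac{\eta_0}2\ln\frac tU+\eta_0\ln\Big(1+\frac{|y|^2}t\Big)+O(1).$$

Indeed, for $u<t$ all terms containing $\bar Q*p_u$ are $O(1/t)$ and integrate to $O(1)$. For $u>t$, replacing $\bar Q*p_u$ by $p_u$ changes the integrand by $O(t^{1/2}u^{-3/2})$, by (21). What remains is given by (6).

The main term of (18) is therefore positive and of order

$$e^{-\sigma/2}\,t^{-\epsilon\eta_0/4}\,(1+|y|^2/t)^{-\eta_0/2}.$$

Because $\eta_0>2$, its sum over the near sites is of order $e^{-\sigma/2}t^{1-\epsilon\eta_0/4}$. The errors in (18) and (23) sum to

$$O(t^{1+2\epsilon-\gamma/2})+O(t^{1-\epsilon})=O(t^{1-\epsilon}),$$

which is negligible by (19). Multiplying by $K_U$ gives

$$\sum_{|y|\le t^{1/2+\epsilon}}A(y,t)\asymp e^{-\sigma/2}\,t\,(t/t_1)^{-\eta_0/4}. \tag{24}$$

*Far sites*, $\omega=|y|^2/t>t^{2\epsilon}$. Take $U=t\,\omega^{1-\delta}$ with $\delta=(\eta_0-2)/(2\eta_0)$. The error in the bracket of (23) is then $O(\omega\,e^{-\omega^{\delta/2}/C})$.

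To bound $EF_U$, apply (20) as in step (v), now with $k=p_u$ for $t<u<U$. The variable $\psi^U_y$ does not depend on this part of the noise. The integral in (22), taken from $t$ to $U$ and with $U$ in place of $t_0$, gives $|EF_U|\le C(t/U)^{\eta_0/4}$. Hence

$$|A(y,t)|\le C\,(t/t_1)^{-\eta_0/4}\,\omega^{-1-\kappa},\qquad\kappa=(\eta_0-2)/4 .$$

The far sites contribute at most $C\,t^{1-2\epsilon\kappa}(t/t_1)^{-\eta_0/4}$ in absolute value. This is negligible against (24) once $C_1T_*\le2\epsilon\kappa$. Dividing by $\chi(0)\asymp t_1$ proves (9). It also proves (9) for $\chi_L$ with any $L\ge t$.

**(vii) The value of $\sigma$.** Fix $T>0$. Let $\phi^*$ solve (3) with the same noise, starting from an independent equilibrium gradient field. The difference $d=\phi-\phi^*$ solves a heat equation with conductances $\tilde a\in[c_-,c_+]$.

By (4) and (6), $E[d_x(0)-d_0(0)]^2\le C\ln(2+|x|)$. For the time-independent field $\bar d=p_t*d(0)$, this implies

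$$E[d_0(0)-\bar d_0]^2\le C\ln t,\qquad E|\nabla\bar d|^2\le Ct^{-1}\ln t .$$

The law of $d-\bar d$ and of the gradient fields is translation invariant. We can therefore sum by parts under the expectation:

$$\partial_r\,E[d_0(r)-\bar d_0]^2=-2E[(\nabla d-\nabla\bar d)\cdot\tilde a\nabla d]\le-c_-E|\nabla d|^2+CE|\nabla\bar d|^2 .$$

Consequently $\int_0^tE|\nabla d|^2dr\le C\ln t$.

Now use (16) with $a^*=V''(\nabla\phi^*)$ and $1\le\lambda\le t$. Here $|a-a^*|\le C|\nabla d|$. On each half of $(s,t)$, one of $\nabla f^*$ and $\nabla b$ is bounded by $C\lambda^{-1-\alpha/4}$ times an exponential of range $\sqrt\lambda$. This is the geometric mean of (10) and (11). The other factor obeys (15). The Cauchy–Schwarz inequality gives

$$E|G-G^*|^2\le C\ell^{-2}\lambda^{-1-\alpha/2}\ln t=C\lambda^{-2-3\alpha/8}\ln t .$$

So $\lambda\sup_y|\bar P-\bar P^*|\to0$, uniformly for $(\ln t)^{4/\alpha}\le\lambda\le t$. Both kernels are probabilities, hence also $\lambda(\|\bar P\|^2-\|\bar P^*\|^2)\to0$.

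By reversibility and the invariance principle of section 2, the rescaled kernel $\bar P^*$ converges weakly to a Gaussian. The bounds (10) and (11) make the convergence uniform, so $\lambda\|\bar P^*\|^2\to1/(8\pi\bar a)$. The shorter lags contribute $O(\ln\ln t)$ to $\sigma$. Therefore

$$\sigma=\Big(\frac T{4\pi\bar a}+o(1)\Big)\ln t=\Big(\frac\eta2+o(1)\Big)\ln t .$$

For $T=0$ both $\sigma$ and $\eta$ vanish. This proves (a).

**(viii) The cosine model.** We compare it with the vortex-free model $V_1$, using the same initial state and the same noise. A related static comparison is made in [18]. Take $n=2/\alpha$.

In the model $V_1$, each $\nabla\phi(r,e)$ with $r\ge0$ has mean zero. By (12), its squared Lipschitz constant as a function of the noise is at most $C(T+t_1^{-\alpha/2})\le CT$. The supremum of $|\nabla\phi(r,e)|$ over a unit time interval obeys the same Lipschitz bound. Its mean is $O(\sqrt T)$, by (3), (13) and $|V_1'(u)|\le|u|$. By Gaussian concentration, it exceeds 1 with probability at most $e^{-c_1/T}$.

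Let $m=\lceil50t\rceil$. Outside an event of probability $Ct^3e^{-c_1/T}$, all bonds within distance $m+1$ of the origin satisfy $|\nabla\phi|\le1$ up to time $t$. On these bonds $V_1'=\sin$. The difference $\xi$ of the two solutions then obeys, within distance $m$,

$$|\xi_x(r)|\le8r,\qquad|\partial_r\xi_x|\le8\max_{|y-x|\le1}|\xi_y| .$$

Iterating $m$ times gives $|\xi_0(t)|\le8t\,(8t)^m/m!\le e^{-t}$.

Take $c=c_1/10$ and $t_1^2\le t\le e^{c/T}$. Then $M(t)$ and each $A(y,t)$ differ between the two models by at most $Ce^{-7c/T}$. This is negligible, because $M(t)$ is at least of order $t_0^{-1}\ge e^{-c/T}$, while $\chi_L(t)$ is at least of order one and has $O(e^{2c/T})$ terms. Finally, $\sigma=O(1)$ in this time range. So (b) follows from (8) and (9). ∎

## 4 Conclusions

We have proved the critical initial increase for a nonlinear XY dynamics. In vortex-free models the exponents of Table 1 hold asymptotically. They depend on the temperature and on the anharmonicity only through the static exponent $\eta$, and they do not depend on the microscopic parameters $t_1$ and $\zeta$. In the cosine model the increase is established for times up to $e^{c/T}$. The temperature enters there only through a bounded factor.

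The results also show where the universality proposed in [3] ends. For independent, nearly uniform spins, the way $m_0$ is produced is exactly irrelevant. For the states (5) it is relevant, even at finite susceptibility. With $\eta_0=5/2$ and $T\to0$, for example, the two preparations of the same ensemble give $\theta=5/8$ and $\theta=3/8$.

With a field, $\theta$ comes arbitrarily close to $1/2$ for $\eta_0$ near 2 and low $T$. This is the largest value allowed by the Fisher–Huse bound [19]. The criterion of [9] misses these states because it tests only the spin two-point function, which does not reveal the absence of free vortices.

Several parts of the problem posed by [3] remain open. Our proof needs $T\le T_*$ and does not reach the Kosterlitz–Thouless point. It treats the Langevin dynamics, and not the heat-bath or Metropolis algorithms. Above all, it gives no value of $\theta$ for independent initial spins, for which the annihilation of free vortices would have to be controlled.
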